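# Mach-Zehnder Bragg interferometer with sublinear spontaneous emission

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We design a Mach-Zehnder Bragg interferometer whose arms differ in momentum by $2N\hbar k$ and meet the strong light pulses only near the nodes of the standing wave. In existing lattice interferometers the loss by spontaneous emission is proportional to $N$. We prove, in the standard far-detuned model, that it can be reduced to order $\sqrt N$ over a velocity window independent of $N$, and to order $\ln N$ for a condensate at rest. All other errors stay below any chosen level. We also prove that no pulse sequence improves on the logarithm, and we find the optimal relation between loss and pulse area in a range of the sublinear regime.

**Paper:**

A Bose-Einstein condensate has such a narrow velocity spread that Bragg diffraction can split, reflect and recombine essentially all of its atoms. Torii *et al.* used this property to build a Mach-Zehnder interferometer with nearly 100% contrast [1]. Its arms differed in momentum by $2\hbar k$. The applications they envisaged, such as gravitational-wave detection, call for a separation $2N\hbar k$ with large $N$. The light that supplies this momentum also scatters photons, and a scattered photon removes an atom from the coherent signal. In this Letter we determine how fast this loss must grow with $N$, and we construct interferometers in which it grows much more slowly than in present schemes.

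Large momentum transfer in optical lattices is obtained either by sequences of Bragg pulses [2,3] or by Bloch oscillations [4-6]. A separation of $600\hbar k$ has been reached with 18% visibility, with spontaneous emission among the main limitations [3]. Recent theory shows how to suppress the tunneling losses of both methods [7,8]. Blue detuning also reduces scattering for the arm that rides in the lattice, because it sits near the nodes [4]. The other arm, however, slips through that lattice and sees its mean intensity, so the loss remains linear in $N$. We avoid this by flashing the light only when *both* arms are near nodes. The ingredients have precedents: phase-stable acceleration by pulsed potentials [9], squeezing by lattice kicks [10], resonant control with bounded pulse area [11], and the temporal Talbot effect [12]. To our knowledge, the two-arm sequences and the bounds below are new.

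We consider a two-level atom of mass $m$ and linewidth $\Gamma$ in two counter-propagating beams that illuminate both arms. The beams have blue detuning $\Delta$ and Rabi frequencies $\Omega_{1,2}(t)$. Position is measured in units of $1/2k$, momentum in units of $2\hbar k$, and time in units of $m/4\hbar k^2$. After elimination of the excited state, the wavefunction $\psi$ of the unscattered atoms evolves under

$$H=\frac{p^2}{2}+\Big(1-\frac{i\gamma}{2}\Big)V,\qquad V=a(t)\,[1-\cos(x-\varphi(t))]+b(t). \tag{1}$$

Here $\gamma=\Gamma/\Delta$, $a=\Omega_1\Omega_2/2\Delta$ and $b=(\Omega_1-\Omega_2)^2/4\Delta$. The pulse area is $A=\int a\,dt$, so that a Bragg $\pi$ pulse has $A=\pi$. The scattering probability is

$$L=1-\|\psi_{\rm final}\|^2=\gamma\int\langle\psi|V|\psi\rangle\,dt .$$

We work in the frame where the two states of Ref. [1] are $|q\pm\frac12\rangle$, with $q$ the atom's momentum offset. The light couples only the ladder $p\in q+\frac12+\mathbb Z$, and the full ladder is kept throughout. Our sequences use $b=0$ and instantaneous pulses, during which the kinetic term is omitted.

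An interferometer of odd order $N$ has arms at $q\pm N/2$. Its fidelity $\mathcal F$ is the probability that an atom emerges unscattered in the ideal output state, whose port populations are $(1\pm\cos\Phi)/2$. The peak-to-peak fringe, as a fraction of all incident atoms, is then at least $2\mathcal F-1$, wherever the lost atoms end up.

Our results are the following. For every $\varepsilon>0$ there are constants $q_0>0$, $K$ and $N_0$, depending only on $\varepsilon$, such that for every odd $N\ge N_0$ there are interferometers with

$$1-\mathcal F\le\varepsilon+\gamma\,\big[4\sqrt{\pi N}+K\ln N\big]\qquad\text{for all }|q|\le q_0, \tag{2}$$

$$1-\mathcal F\le\varepsilon+K\gamma\ln N\qquad\text{for }q=0. \tag{3}$$

For comparison, isolated $\pi$ pulses give $4\pi N$ to leading order in place of the bracket in Eq. (2). Conversely, suppose that any choice of $a$, $b$ and $\varphi$ changes the momentum of a plane wave by $M$, without scattering, with probability $w\ge\frac12$. Then, with $\kappa=\sqrt{1+\gamma^2/4}$,

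$$L\ge\frac{\gamma\ln M}{36\,\kappa},\qquad L\ge\frac{\gamma w^2M^2}{2\kappa^2A}. \tag{4}$$

The mirror of an order-$N$ interferometer has $M=N$, so the logarithm in Eq. (3) is optimal. Finally, if $A/N\to\infty$ and $A/N^{3/2}\to0$, there is a two-arm mirror of area at most $A$ with

$$1-\mathcal F_{\rm mirror}\le\varepsilon+[1+o(1)]\,\frac{\gamma N^2}{2A}\qquad\text{for all }|q|\le q_0. \tag{5}$$

The coefficient $\frac12$ in the second bound of Eq. (4) is therefore also optimal.

We first prove Eq. (4). Let $\psi_n$ be the amplitude for a momentum change $n$, and define

$$(D\psi)_n=\psi_n-e^{-i\varphi}\psi_{n-1},\qquad (S\psi)_n=\tfrac12(\psi_n+e^{-i\varphi}\psi_{n-1}).$$

Then $V=\frac a2D^\dagger D+b$, so $\dot L\ge\frac12\gamma a\|D\psi\|^2$. Also $\|S\psi\|^2+\frac14\|D\psi\|^2=\|\psi\|^2\le1$. For a bounded weight $f_n\ge0$, put $\delta_n=f_n-f_{n-1}$ and $\langle f\rangle=\sum f_n|\psi_n|^2$. We have

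$$(Df\psi)_n=\tfrac12(f_n+f_{n-1})(D\psi)_n+\delta_n(S\psi)_n .$$

Insert this in $d\langle f\rangle/dt=-a\,{\rm Re}[(i+\frac\gamma2)\langle Df\psi|D\psi\rangle]-\gamma b\langle f\rangle$. The first term of the identity and the $b$ term give nonpositive contributions, leaving

$$\frac{d\langle f\rangle}{dt}\le\kappa\,a\,\|\delta\,S\psi\|\,\|D\psi\| . \tag{6}$$

With $f_n=\min(|n|,M)$, the Cauchy-Schwarz inequality gives $wM\le\kappa\int a\|D\psi\|dt\le\kappa\sqrt{2AL/\gamma}$. This is the second bound. The same weight gives $A\ge wM/\kappa$, because $\|S\psi\|\|D\psi\|\le1$. This is why an arm that sees the mean intensity suffers a linear loss.

For the first bound take $f_n=\min(n^2,M^2)$ and write $\mu=\langle f\rangle$, which rises from $0$ to at least $wM^2$. Since $\frac12(\delta_n^2+\delta_{n+1}^2)\le4f_n+1$, we have $\|\delta S\psi\|^2\le4\mu+1$. The norm satisfies $\|\psi\|^2\ge w$ at all times. As long as $\mu\le wM^2/2$, Chebyshev's inequality therefore places a population of at least $w/2$ in the states $|n|\le\sqrt{2\mu/w}$. The number of these states is at most $\sqrt{(1+2/w)(4\mu+1)}$. Summing the identity $|\psi_n|^2-|\psi_{n-1}|^2=2\,{\rm Re}[(S\psi)_n^*(D\psi)_n]$ from both ends of the ladder gives $\max_n|\psi_n|^2\le\|D\psi\|$. Hence

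$$1\le\frac2w\sqrt{(1+2/w)(4\mu+1)}\;\|D\psi\| .$$

Multiplying the right side of Eq. (6) by this quantity yields

$$\frac{d}{dt}\ln(4\mu+1)\le\frac{16\kappa}{w}\sqrt{1+2/w}\;\frac{\dot L}{\gamma}.$$

Integrating until $\mu$ first reaches $wM^2/2$, and using $w\ge\frac12$, gives $L\ge\gamma\ln(1+M^2)/(32\sqrt5\,\kappa)$. This completes the proof of Eq. (4). The argument holds for either sign of the detuning.

The constructions are analyzed by comparison with an undamped reference path $\tilde\psi(t)$, which starts at the true input and ends at the desired unit vector. Write $d\tilde\psi/dt=-i(p^2/2+V)\tilde\psi+\rho$. We define its *defect* and *exposure* as

$$\eta=\int\|\rho\|\,dt,\qquad C=\int\langle\tilde\psi|V|\tilde\psi\rangle\,dt ,$$

where a jump of $\tilde\psi$ contributes its norm to $\eta$. With $Q={\rm Re}\langle\tilde\psi|\psi\rangle$, Eq. (1) gives

$$\frac{d}{dt}\big(\|\psi\|^2-4Q\big)=\gamma\langle\tilde\psi|V|\tilde\psi\rangle-\gamma\langle\psi-\tilde\psi|V|\psi-\tilde\psi\rangle-4\,{\rm Re}\langle\rho|\psi\rangle .$$

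The bracket on the left starts at $-3$, and at the end $\|\psi\|^2\ge Q^2$. Thus $(2-Q)^2\le1+\gamma C+4\eta$, so $Q\ge1-\gamma C/2-2\eta$ and

$$\mathcal F\ge1-\gamma C-4\eta . \tag{7}$$

Atoms that stray from the reference path are counted through $\eta$, however brightly they are lit afterwards. Giving a pulse a duration $\tau$ adds a defect of at most $\tau\max\|p^2\tilde\psi\|/2$. Our bounds therefore also hold for sufficiently short finite pulses.

We need a set of elementary rotations, obtained by resonant averaging as in Ref. [11]. At $q=0$ the free evolution $F_t=e^{-itp^2/2}$ has period $2\pi$ up to a phase, so it is available for either sign of $t$. Label the link between the momenta $\ell\pm\frac12$ by the integer $\ell$, and define

$$R[c]=\exp\Big[-\frac i2\sum_\ell\big(c(\ell)\,|\ell+\tfrac12\rangle\langle\ell-\tfrac12|+{\rm h.c.}\big)\Big].$$

Up to a phase, an undamped pulse of area $\alpha$ placed between $F_t$ and $F_{-t}$ is $R[-\alpha e^{-i\varphi}e^{it\ell}]$. The generators are bounded, so the Lie-Trotter formula converges in norm. For any finite sum $c(\ell)=\sum_jc_je^{it_j\ell}$, the operator $R[c]$ can thus be realized to arbitrary accuracy with area $\sum_j|c_j|$. The exposure of a unit vector is at most twice this area.

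In particular, $c$ may be a multiple of the indicator of a residue class with a large modulus. This rotates one chosen pair of neighboring states and leaves all other occupied states alone. By repeatedly emptying the outermost occupied state into its neighbor, we can gather any finitely supported vector into a single momentum state. Reversing the steps prepares that vector, up to a phase. If the link $\ell=0$ is not used, positive and negative momenta are handled independently. We call such a sequence a *fixed element* if it does not depend on $N$. Its exposure is a constant. Its action is strongly continuous in $q$ and in the pulse times, so it remains accurate when these change slightly.

The interferometer has the usual layout, in which acceleration stages are inserted into the $\pi/2$–$\pi$–$\pi/2$ sequence of Ref. [1]. Let $\mathcal A$ be an *amplifier* that ideally maps

$$|q\pm\tfrac12\rangle\ \to\ e^{i\chi_\pm(q)}\,|q\pm N/2\rangle ,$$

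with arbitrary phases $\chi_\pm$. Playing its pulses backwards gives a decelerator $\mathcal D$. The complex conjugate of the time-reversed reference path serves for $\mathcal D$, with $q\to-q$ and with the same defect and exposure. Let $B$ and $X$ be $\pi/2$ and $\pi$ rotations on the link $\ell=0$, realized as fixed elements. We use $\mathcal AB$ as the splitter, $\mathcal AX\mathcal D$ as the mirror and $B\mathcal D$ as the recombiner, separated by equal flights.

Each path passes once through each branch of $\mathcal A$, of the flight and of $\mathcal D$. All their phases therefore cancel for every $q$. Translating an element by $\xi$ multiplies each of its amplitudes by $e^{-i\xi\,\delta p}$, where $\delta p$ is the momentum transferred. Translating the three elements by $\xi_1,\xi_2,\xi_3$ thus gives

$$\Phi=N(\xi_1-2\xi_2+\xi_3),$$

which is the fringe of Ref. [1] with an $N$-fold scale factor. The total exposure is four times that of one amplifier, plus a constant. By Eq. (7), it remains to construct amplifiers with small defect and small exposure.

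Inside the amplifier each arm is a comb of narrow packets. For a function $g$ on the line, with Fourier transform $\hat g$, define

$$\Pi g=\sum_p\hat g(p)|p\rangle,\qquad(\Pi g)(x)=\sum_je^{2\pi ij(q+1/2)}g(x-2\pi j).$$

The map $\Pi$ commutes with free flight and with multiplication by periodic functions. We may therefore follow a single packet on the line, and the result applies to every $q$. For any point $x_0$,

$$\big|\,\|\Pi g\|-\|g\|\,\big|\le\|(x-x_0)g\| . \tag{8}$$

To see this, cut the line into periods centered at $x_0+2\pi j$. By Cauchy-Schwarz and $\sum_{j\ne0}[(2|j|-1)\pi]^{-2}=\frac14$, the norms of the pieces with $j\neq0$ sum to at most $\frac12\|(x-x_0)g\|$. We use the Gaussians

$$G[x_0,P,u]=(u/\pi)^{1/4}\exp\big[-u(x-x_0)^2/2+iP(x-x_0)\big].$$

The basic *cell* consists of two equal pulses separated by a flight of duration $1/r$. Each pulse has area $r/\cos\theta$ and is fired when the packet is a small distance $\theta$ behind a node. With $y$ measured from the packet center and $h=\tan\theta$, the phase profile of a pulse is

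$$\text{const}-rh\,y+\tfrac12ry^2+O\big(r\theta|y|^3+ry^4\big).$$

The reference path keeps the terms up to second order. Each pulse then adds momentum $rh$ and acts as a lens. The complex Gaussian width goes from $u$ to $u+ir$ at the first pulse, to $r^2/u-ir$ in flight, and to $r^2/u$ at the second pulse. One cell thus gives

$$P\to P+2rh,\qquad u\to r^2/u,\qquad x_0\to x_0+h+P/r . \tag{9}$$

Apply Eq. (8) to the Taylor remainder times the packet, and to $(1-e^{i(x-\varphi)})$ times the packet. For $u\ge1$, the defect and exposure of one pulse obey

$$\eta_1=O\big(r\theta u^{-3/2}+ru^{-2}\big),\qquad C_1\le\frac{r}{\cos\theta}\big[1+O(u^{-1/2})\big]\Big(\frac{\theta^2}2+\frac1{4u}\Big), \tag{10}$$

uniformly in $q$.

We now accelerate the two arms. They are mirror images about $x=0$, and we use only lattice phases $\varphi\in\pi\mathbb Z$, so they meet the nodes simultaneously and are pushed in opposite directions. Choose

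$$r=\frac{P}{\pi-h},\qquad u=\frac{P}{\sqrt{\pi^2-h^2}} . \tag{11}$$

By Eq. (9), each arm advances by exactly half a lattice period, and we shift $\varphi$ by $\pi$ for the second pulse. The new momentum is $P'=P(\pi+h)/(\pi-h)$. The new width is $r^2/u=P'/\sqrt{\pi^2-h^2}$, which again satisfies Eq. (11). We repeat the cell with

$$h=\max\big\{h_*,\sqrt{\pi/2P}\,\big\},$$

starting from a large constant $P_0$. The parameter $h_*$ lies between $0$ and $\sqrt{\pi/2P_0}$. In the last cell we lower $h$ so that $P$ ends exactly at $N/2$. The initial pair of combs does not depend on $N$. A fixed element prepares it from $|q\pm\frac12\rangle$, after truncation to finite supports of opposite sign. The errors from truncation and normalization are $O(P_0^{-1/2})$.

The offset $\theta$ never increases. To lower it by $\delta\theta$ between cells we wait for a time $\delta\theta/P$, translate the reference packet rigidly, and reset $u$ according to Eq. (11). The neglected dispersion gives a defect $O(u\,\delta\theta/P)=O(\delta\theta)$, and the reset also gives $O(\delta\theta)$. After the last cell the same step brings $\theta$ to zero. These defects telescope to $O(P_0^{-1/2})$. Within a cell the momentum gain is $\delta P=2rh$. Since $h\ge\sqrt{\pi/2P}$, Eq. (10) gives a defect $O(\delta P/P^{3/2})$, and these also sum to $O(P_0^{-1/2})$. The area and exposure of a cell are

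$$\delta A=\frac{\delta P}{\sin\theta},\qquad\delta C\le[1+O(h)]\big(rh^2+\tfrac12\big)=[1+O(h)]\Big(\frac h2+\frac{\pi}{4Ph}\Big)\delta P . \tag{12}$$

The last cell adds a defect $O(N^{-1/2})$, an area $O(N)$ and an exposure $O(1+Nh_*^2)$.

The combs, now at $P=N/2$ and $u=P/\pi$, must be released into plane waves. We apply cells with $\theta=0$ and $r=u/2$, each of which divides $u$ by four. In the $j$th such cell, counting from zero, the arms move by $\pm P/r=\pm2\pi\cdot4^j$, so both return to nodes. We stop when $u$ lies in $[u_0,4u_0)$, where $u_0$ is a large constant. By Eq. (10) these cells have total defect $O(1/u_0)$ and exposure $O(\ln N)$. Their total area is $O(N)$.

In its own rest frame each arm is now the same comb $\Pi G[0,0,u]$, on the ladder $q+\mathbb Z$. The elementary rotations, shifted by half a momentum unit, convert this comb into $|q\rangle$ with error $O(u_0^{-1/2})$ for small $q$. By continuity and compactness, finitely many fixed elements cover all $u\in[u_0,4u_0]$. We round their pulse times to multiples of $2\pi/P$, which has a vanishing effect as $N\to\infty$. At these times the rest frames of both arms are displaced from the lattice by whole periods. By Galilean invariance both arms then undergo the same operation, and they emerge in $|q\pm N/2\rangle$.

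For a superposition of the arms, the defect grows by at most a factor $\sqrt2$ and the exposure acquires cross terms. The potential couples only neighboring momenta, and the packets are centered at $\pm P$ with momentum variance $O(P)$. The cross terms in the cells are therefore exponentially small in $P$ and add only $O(1)$. To make the total defect as small as required, we choose first $P_0$ and $u_0$, then the fixed elements, and finally $q_0$ and $N_0$.

For $h_*=0$, summing Eq. (12) gives

$$C\le\int_0^{N/2}\sqrt{\frac{\pi}{2P}}\,dP+O(\ln N)=\sqrt{\pi N}+O(\ln N)$$

per amplifier, which proves Eq. (2). Next let $h_*\to0$ with $Nh_*^2\to\infty$. Then Eq. (12) gives an amplifier area of at most $[1+o(1)]N/2h_*$, and

$$C\le[1+o(1)]\frac{Nh_*}4+O\Big(\frac{\ln(Nh_*^2)}{h_*}+\ln N\Big)=[1+o(1)]\frac{Nh_*}4 .$$

A mirror contains two amplifiers. Taking $h_*=[1+o(1)]N/A$ proves Eq. (5).

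To reach the logarithm at $q=0$, we make the momentum grow geometrically. Fix a large $\Lambda$ and take $u_0\ge\Lambda^8$. A fixed element prepares the arms in $\Pi G[0,\pm\Lambda\sqrt{u_0},u_0]$, with truncation and normalization errors $O(\Lambda^{-2})$. We now hold both packets near the *same* node, at $x=0$, and expand the potential about that node. In this expansion a cell with pulse areas $r$ performs the phase-space map $(x,p)\to(p/r,-rx)$. Two cells with $r=u$ and $r=\lambda u$ therefore give

$$P\to-\lambda P,\qquad u\to\lambda^2u ,$$

and preserve $|P|/\sqrt u=\Lambda$. For large $N$, an even number $O(\ln N)$ of such steps, with a suitable common $\lambda\in[\sqrt2,2]$, reaches $P=N/2$ exactly. At each pulse the packets have center and width $O(\Lambda/\sqrt u)$. By Eq. (8), a step has defect $O(\Lambda^4/u)$ and exposure $O(\Lambda^2)$. The totals are $O(\Lambda^4/u_0)$ and $O(\Lambda^2\ln N)$.

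We again release the combs by cells with $r=u/2$, now starting from $u=P^2/\Lambda^2$. The difficulty is that each flight moves the arms by $\pm d$, where $d=P/r$ is no longer a whole number of periods. We cancel this motion in advance. After the first pulse of each cell we multiply the two arms by $e^{\pm idp}$, which shifts them by $\mp d$. This can be done with bounded area, however large $u$ and $P$ are. Put

$$E(\ell)=\tfrac12(1+e^{i\pi\ell}),\qquad\sigma(\ell)=\sin(\pi\ell/2P),$$

and apply the operator $R_2\,F_{-d}\,Y\,F_d\,Y\,R_1$, where

$$R_1=R\big[\tfrac{i\pi}2E\sigma\big],\qquad Y=R[\pi E],\qquad R_2=R\big[\tfrac\pi2E\,(\sin d-i\sigma\cos d)\big]. \tag{13}$$

Its area is less than $4\pi$. The factor $E$ selects the even links, so every operator in this product acts within the disjoint pairs $p=\ell+\zeta/2$, with $\ell$ even and $\zeta=\pm1$.

To verify the action of Eq. (13), we make two replacements. First, we replace the two amplitudes in each pair by their mean. The arms lie at a node, so this changes the state by at most $\|(1-e^{ix})\tilde\psi\|=O(u^{-1/2})$. Second, we replace $\sigma$ by $\pm1$ on the arm at $\pm P$. Since $|\sigma\mp1|\le\pi^2(\ell\mp P)^2/8P^2$, this causes an error $O(u/P^2)$. The sequence then acts exactly as follows.

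1. $R_1$ sends the pair vector $(|{+}\rangle+|{-}\rangle)/\sqrt2$ to $|\zeta=\pm1\rangle$ on the arm at $\pm P$.
2. $Y$ swaps the members of each pair. The echo $F_{-d}YF_dY$ therefore multiplies $|p\rangle$ by $-e^{id[p^2-(p-\zeta)^2]/2}=-e^{-id/2}e^{i\zeta dp}$.
3. $R_2$ sends $|\zeta\rangle$ to $(|\zeta\rangle+e^{-id}|{-\zeta}\rangle)/\sqrt2$ on the corresponding arm.

The net effect is multiplication by $e^{\pm idp}$, up to a common phase, as required. The Trotter errors can be made smaller than $1/N$ per cell at no cost in area. Each release cell thus has exposure $O(1)$ and defect $O(u^{-1/2}+u/P^2+1/N)$. As $u$ falls by factors of four from $P^2/\Lambda^2$, these defects sum to $O(u_0^{-1/2}+\Lambda^{-2})+o(1)$. The final fixed element is the same as before. Superposing the arms at most doubles the exposure. Choosing $\Lambda$ and then $u_0$ large gives an arbitrarily small defect with $C=O(\ln N)$, which proves Eq. (3).

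These results change how the attainable momentum depends on the detuning. At a fixed mirror efficiency above one half, the linear loss of present schemes limits $N$ to order $\Delta/\Gamma$. The sequence behind Eq. (2) raises this to order $(\Delta/\Gamma)^2$. For a condensate at rest the limit is exponential in $\Delta/\Gamma$, and no sequence can go further. The optical energy of a pulse train is proportional to $A\Delta$, so Eqs. (4) and (5) also determine the least loss at fixed energy. In a mirror made of isolated $\pi$ pulses, the product of loss and area is $8\pi^2$ times the optimum.

The results hold within Eq. (1), which omits atomic interactions, transverse beam structure and laser noise. They are asymptotic, and we have not evaluated $K$, $q_0$ or $N_0$. The pulses are also demanding. For $^{87}$Rb at $N\approx300$, the last accelerating pulses are about $0.1\ \mu$s apart and must be much shorter than 4 ns. The detuning must be large enough for Eq. (1) to remain valid during them, and the beams must be balanced to $b/a=O(1/N)$. We make no claim of an advantage at fixed peak intensity. The logarithmic sequence further relies on many Talbot revivals, and we have not obtained a velocity window for it that is independent of $N$. For a window of fixed width, the optimal loss lies between order $\ln N$ and order $\sqrt N$, and its exact growth remains open.
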